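\documentclass[a4paper,reqno,oneside,10pt]{amsart}

\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbf{R}}
\newcommand{\Hyp}{\mathbf{H}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\sys}{\mathsf{sys}}
\newcommand{\teich}{\mathsf{Teich}}
\newcommand{\short}{\mathsf{Sing}}
\newcommand{\area}{\mathsf{area}}
\newcommand{\Sys}{\mathsf{S}}
\newcommand{\dd}{\mathrm{d}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\title[The systole of loops and the total angle]{The systole of geodesic loops and the convexity of the total angle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short and elementary proof of Gendulphe's classification of the critical points of the systole of geodesic loops, viewed as a function over the Teichm\"uller space of a pointed hyperbolic surface. The surface may be nonorientable, and may have cusps and geodesic boundary.

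In suitable length coordinates, this Teichm\"uller space is locally a level set of one strictly convex function, the total angle at the base point, and the systole is a minimum of coordinates. The classification follows from one trigonometric identity and the Morse lemma.

The proof also corrects the original statement. There is no degenerate critical point: the systole of loops is a topological Morse function over the whole Teichm\"uller space. The same argument applies to the systole of arcs.
\end{abstract}

\maketitle

\section{Introduction}

Let $S$ be a connected surface of finite type with $\chi(S)<0$, orientable or not, and let $p$ be an interior point. We call \emph{holes} the $k\geq 0$ boundary components and cusps of $S$, and we prescribe their lengths $b_1,\ldots,b_k$, a cusp having length zero. Given a hyperbolic metric $m$, we write $\sys_p(m)$ for the least length of a nonconstant geodesic loop based at $p$. The loops of this length, taken without orientation, are the \emph{systolic loops}. We study $\sys_p$ over the Teichm\"uller space $\teich(S,p)$, in which metrics are identified by isotopies fixing $p$.

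In the absence of boundary, $\sys_p$ is twice the injectivity radius at $p$. Its maximum was found by Bavard (\cite{bavard-toulouse}) for closed surfaces, and by DeBlois (\cite{deblois}) for orientable surfaces with cusps. DeBlois (\cite{deblois-local}) then proved that every local maximum of the maximal injectivity radius is global. The critical points of arbitrary index were described by Gendulphe (\cite[Theorem~1.1]{gendulphe}). Our purpose is to give a simple proof of his theorem, in the corrected form below. As in \cite[\S13.1]{gendulphe}, a \emph{polygon} is a disk with at most one hole, bounded by a closed broken geodesic. It is \emph{regular} if its sides are equal and its angles are equal.

\begin{theorem}\label{thm:main}
The function $\sys_p$ is a topological Morse function over the whole of $\teich(S,p)$. A point $[m]_p$ is critical if and only if its systolic loops cut $(S,m)$ into regular polygons. Its index is then $n-1$, where $n$ is the number of systolic loops.
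\end{theorem}

The statement printed in \cite{gendulphe} differs from this one in two respects. First, it gives the index as $n$. This is a slip, and the value $n-1$ appears in \cite[\S13.4]{gendulphe}. Second, it asserts the Morse property and the classification only outside the set $\short(S,p)$ where some systolic loop is a closed geodesic, and it claims that $\short(S,p)$ consists of degenerate critical points. \emph{This last claim is false}, and we give a direct counterexample in \S\ref{sec:sing}. Theorem~\ref{thm:main} contains the assertions made outside $\short(S,p)$, and extends them to $\short(S,p)$.

The description of the local maxima, or \emph{extreme points}, follows (\cite[Theorem~1.2]{gendulphe}):

\begin{theorem}\label{thm:extreme}
The extreme points of $\sys_p$ are those whose systolic loops cut the surface into equilateral triangles and holed monogons. The value of $\sys_p$ at such a point is the only positive root of
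$$6(2-2\chi(S)-k)\arcsin\left(\frac{1}{2\cosh(x/2)}\right)+2\sum_{i=1}^k\arcsin\left(\frac{\cosh(b_i/2)}{\cosh(x/2)}\right)=2\pi.$$
\end{theorem}

We do not claim that extreme points always exist. DeBlois and Romanelli (\cite{romanelli}) showed that the equation may have no root when one boundary component is very long.

The proof in \cite{gendulphe} rests on the convexity of each length function. It computes their Hessians in shearing coordinates, by means of transverse H\"older distributions, and applies the theorems of Bavard (\cite{bavard-crelle}) and Akrout (\cite{akrout}) on generalized systoles. A separate study of spaces of polygons, which uses a result of Schlenker (\cite{schlenker}), then locates the critical points. The more recent criterion of Irmer (\cite{irmer}) also takes the convexity of the individual functions as a hypothesis.

We need none of these results. We complete the systolic loops to an arbitrary geodesic triangulation with the single vertex $p$. The edge lengths identify $\teich(S,p)$ locally with the set $\{\Theta=2\pi\}$, where $\Theta$ is the sum of the angles of all the faces. The lengths of the systolic loops are now coordinates, and \emph{only $\Theta$ has to be differentiated}. A computation in one triangle shows that $\Theta$ has positive definite Hessian in the variables $\log\cosh^2(\ell/2)$, where $\ell$ runs over the edge lengths. The same computation gives its gradient, which vanishes along the nonsystolic edges exactly when the systolic loops bound regular polygons.

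Several ingredients come from earlier work. The closest is \cite{deblois-local}, where DeBlois uses the set $\{\Theta=2\pi\}$ and the first derivatives of $\Theta$, for Delaunay triangulations, to find the local maxima; he credits Agol with the idea of deforming through cone surfaces. The tree in our Proposition~\ref{prop:regular} is analogous to the trees of noncentered Vorono\"i edges of \cite{deblois}. The angles $\psi$ of Section~\ref{sec:hessian} are due to Leibon (\cite{leibon}). The convexity for one triangle is the case $\lambda=-2$ of the convexity of the energies behind Luo's invariants $\psi_\lambda$ (\cite{luo}), and we borrow from Luo both the tangent law and the use of connectedness to find a signature. Lemma~\ref{lem:morse} is a special case of the normal form of min-type functions (\cite{jongen,gershkovich}). Our contribution is to see that this convexity, applied to the total angle, replaces the convexity of the length functions, and that any triangulation will do. We prove all these ingredients from textbook facts.

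The method also gives Gendulphe's theorem on arcs (\cite[Theorem~1.3]{gendulphe}). Let $B$ be a nonempty set of boundary components. In the Teichm\"uller space $\teich(S,B)$ we prescribe only the total length of $B$, and we reserve the word \emph{hole} for the cusps and the other components, whose lengths remain prescribed. Let $\sys_B$ be the least length of an essential arc with both ends on $B$. A system of disjoint, essential and nonisotopic arcs with ends on $B$ \emph{fills} if it cuts $S$ into disks with at most one hole. A right-angled polygon is \emph{semi-regular} if its side lengths alternate between two values.

\begin{theorem}\label{thm:arcs}
Over $\teich(S,B)$, the function $\sys_B$ is topologically Morse. A point is critical if and only if its $n$ systolic arcs cut the surface into semi-regular polygons, and its index is then $n-1$. Up to isotopy, every filling system is the system of systolic arcs of exactly one critical point.
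\end{theorem}

Part~1 contains the three tools: the length coordinates, the derivatives of $\Theta$, and a normal form. In Part~2 we deduce the theorems.

\tableofcontents

\part{Length coordinates and the total angle}

\section{Triangulations of pointed surfaces}

\subsection{Definitions}
Hyperbolic metrics are complete, of finite area, and with geodesic boundary. We fix such a metric $m$. The universal cover of $(S,m)$ is a convex subset of the hyperbolic plane $\Hyp$, so geodesic loops based at $p$ avoid $\partial S$.

A \emph{system of loops} is a nonempty family of simple geodesic loops based at $p$ and disjoint away from $p$. Cutting $S$ along it produces \emph{pieces}. Apart from its holes, a piece $P$ has a polygonal boundary $\partial_0P$, made of \emph{sides} (copies of the loops) and \emph{corners} (copies of $p$). A corner is \emph{convex} if its angle $\theta$ is less than $\pi$. The Gauss--Bonnet formula
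$$\sum(\pi-\theta)=\area(P)+2\pi\chi(P)$$
shows that a disk has at least three convex corners, and that a disk with one hole has at least one. In particular, a system of $N$ loops has at most $2N/3$ pieces that are disks. Hence $\chi(S)\leq 1-N+2N/3$, and $N$ is bounded.

A \emph{triangulation} is a system whose pieces are triangles and holed monogons. We then speak of \emph{edges} and \emph{faces}.

\subsection{Completing the systolic loops}
We denote by $\Sys$ the set of systolic loops of $m$, and by $L$ their length.

\begin{lemma}\label{lem:disjoint}
The set $\Sys$ is a system of loops.
\end{lemma}

\begin{proof}
Distinct lifts of $p$ are at distance at least $L$, so none of them is interior to a lift of a systolic loop. If two distinct lifts of systolic loops shared an interior point, they would therefore cross transversely. On each of them choose an endpoint nearest to the crossing. These are two distinct lifts of $p$ at distance less than $L/2+L/2$, a contradiction.
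\end{proof}

\begin{lemma}\label{lem:triangulation}
Every system of loops is contained in a triangulation.
\end{lemma}

\begin{proof}
Enlarge the system to a maximal one, and let $P$ be a piece. With its path metric $P$ is complete and locally $\mathrm{CAT}(-1)$, so its universal cover is uniquely geodesic (Cartan--Hadamard theorem, \cite[II.4.1]{bridson}).

Let $\alpha$ be a simple arc or loop in the interior of $P$, except for its ends which are corners. The shortest path $\alpha^*$ homotopic to $\alpha$ in $P$ is a chain of geodesic segments between corners. Two lifts of $\alpha^*$ cannot cross at an interior point of the universal cover. Indeed, by uniqueness of geodesics this would be their only common point, so their ends would be linked, whereas the corresponding lifts of $\alpha$ do not cross. Thus a segment of $\alpha^*$ which is not a side could be added to the system. By maximality \emph{$\alpha^*$ runs along $\partial_0P$}. Being shortest, \emph{it does not pass through a convex corner}.

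It follows that $\partial_0P$ is connected. It also generates $\pi_1(P)$, because this group is generated by simple loops based at a corner. So $P$ is a disk with at most one hole.

If $P$ is a disk with at least four corners, two of its convex corners are not consecutive. Let $\alpha$ join two corners that separate them. If $P$ has a hole and at least two corners, choose a convex corner, and let $\alpha$ be a loop around the hole based at another corner. In both cases $\alpha^*$ passes through a convex corner, which is impossible. So $P$ is a triangle or a holed monogon.
\end{proof}

\subsection{Length coordinates}
Consider a holed monogon with side $\ell$, angle $2\psi$ and hole of length $b$. It is made of two isometric trirectangles (two right triangles with an ideal vertex if $b=0$), and \cite[Theorem~2.3.1]{buser} gives
\begin{equation}\label{eq:monogon}
\cosh(\ell/2)\sin\psi=\cosh(b/2).
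\end{equation}
There is exactly one such monogon for each $\ell>b$.

We now fix any triangulation $E$ containing $\Sys$, and we call \emph{diagonals} the edges in $E-\Sys$. Every vector $(\ell_e)\in\R^E$ close to the vector of $m$-lengths determines a collection of triangles and holed monogons with the prescribed holes. The \emph{total angle} $\Theta$ is the sum of all their angles. It is a smooth function of $(\ell_e)$.

\begin{proposition}\label{prop:chart}
The edge lengths map a neighborhood of $[m]_p$ in $\teich(S,p)$ homeomorphically onto an open subset of $\{\Theta=2\pi\}$. On this neighborhood $\sys_p=\min_{e\in\Sys}\ell_e$.
\end{proposition}

\begin{proof}
The geodesic loop in a given homotopy class varies continuously with the metric, in the $C^1$ topology. So for $m'$ close to $m$, the $m'$-geodesic loops in the classes of $E$ form a triangulation isotopic to $E$. Its lengths satisfy $\Theta=2\pi$ and determine its faces, and gluing the faces gives back $[m']_p$. Conversely, if a nearby vector satisfies $\Theta=2\pi$, gluing the corresponding faces gives a hyperbolic metric with no singularity at $p$. Its class depends continuously on the vector, and the edges are geodesic loops of the given lengths. These two maps are inverse to each other.

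By discreteness, the nonsystolic geodesic loops of $m$ have length at least $L+\delta$ for some $\delta>0$. Nearby points are represented by metrics bi-Lipschitz to $m$ with constant close to $1$, so these loops remain longer than those of $\Sys$.
\end{proof}

\section{The Hessian of the total angle}\label{sec:hessian}

\subsection{A trigonometric identity}
To each side $s$ of a face $F$ we attach a number $\psi_s$ by the following rule:
\begin{equation}\label{eq:rule}
\text{the angle of $F$ between two consecutive sides $s,s'$ is $\psi_s+\psi_{s'}$.}
\end{equation}
This linear system has a unique solution. In a monogon, $\psi_s$ is half the angle. In a triangle, with the angle $\theta_i$ opposite to the side $i$, we have $\psi_1=(\theta_2+\theta_3-\theta_1)/2$, and so on. In all cases $|\psi_s|<\pi/2$, and the angle sum of $F$ is $\Theta_F=2\sum_s\psi_s$. We set
$$\tau_s=\tan\psi_s,\qquad u_s=\log\cosh^2(\ell_s/2).$$
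In a triangle, the cosine law $\cosh\ell_1\sin\theta_2\sin\theta_3=\cos\theta_1+\cos\theta_2\cos\theta_3$ gives
$$\cosh^2\frac{\ell_1}{2}=\frac{\cos\theta_1+\cos(\theta_2-\theta_3)}{2\sin\theta_2\sin\theta_3}=\frac{\cos\psi_2\cos\psi_3}{\sin(\psi_1+\psi_2)\sin(\psi_1+\psi_3)},$$
that is
\begin{equation}\label{eq:key}
\cosh^2\frac{\ell_1}{2}=\frac{1+\tau_1^2}{(\tau_1+\tau_2)(\tau_1+\tau_3)}.
\end{equation}

\begin{lemma}\label{lem:rho}
The ratio $\rho_F=\tanh(\ell_s/2)/\cos\psi_s$ is the same for all the sides $s$ of $F$. If $\psi_s\leq0$, then $F$ is a triangle whose two other sides are strictly shorter than $s$.
\end{lemma}

\begin{proof}
A monogon has one side, and $\psi_s>0$. In a triangle, \eqref{eq:key} gives
$$\tanh^2(\ell_i/2)=(1-\tau_1\tau_2-\tau_2\tau_3-\tau_3\tau_1)\cos^2\psi_i.$$
If $\psi_s\leq0$ and $s'$ is another side, then $\psi_{s'}>|\psi_s|$ by \eqref{eq:rule}, hence $\ell_{s'}<\ell_s$.
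\end{proof}

\subsection{First and second derivatives}

\begin{lemma}\label{lem:convex}
For any face, $\dd\Theta_F=-\sum_s\tau_s\,\dd u_s$, and the Hessian of $\Theta_F$ in the variables $u_s$ is positive definite.
\end{lemma}

\begin{proof}
For a monogon, \eqref{eq:monogon} gives $\dd u=-2\cot\psi\,\dd\psi$. So $\dd\Theta_F=-\tau\,\dd u$ and $-\dd\tau/\dd u>0$.

For a triangle, \eqref{eq:key} gives
$$\dd u_i=\frac{2\tau_i\,\dd\tau_i}{1+\tau_i^2}-\sum_{j\neq i}\frac{\dd\tau_i+\dd\tau_j}{\tau_i+\tau_j},$$
so that
$$\sum_i\tau_i\,\dd u_i=\sum_i\frac{2\tau_i^2\,\dd\tau_i}{1+\tau_i^2}-2\sum_i\dd\tau_i=-2\sum_i\dd\psi_i=-\dd\Theta_F.$$
The Hessian is therefore the matrix $-\partial\tau/\partial u$. It is everywhere invertible, because the sides and the angles are both smooth coordinates on the space of triangles. This space is connected, so the signature is constant. As a quadratic form, the Hessian is
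$$-\sum_i\dd\tau_i\,\dd u_i=\sum_{i<j}\frac{(\dd\tau_i+\dd\tau_j)^2}{\tau_i+\tau_j}-\sum_i\frac{2\tau_i\,(\dd\tau_i)^2}{1+\tau_i^2}.$$
At an equilateral triangle with small angles, $\tau_i=\varepsilon$, this is at least $(\frac1{2\varepsilon}-2\varepsilon)\sum_i(\dd\tau_i)^2$, which is positive definite.
\end{proof}

Each edge $e$ gives two sides $e^+$ and $e^-$, possibly of the same face. Summing over the faces we obtain:

\begin{corollary}\label{cor:theta}
In the variables $(u_e)_{e\in E}$ the Hessian of $\Theta$ is positive definite, and
$$\frac{\partial\Theta}{\partial u_e}=-\tan\psi_{e^+}-\tan\psi_{e^-}.$$
\end{corollary}

We say that $e$ is \emph{balanced} if this derivative vanishes, that is if $\psi_{e^+}+\psi_{e^-}=0$.

\section{Topological singularities of a minimum of coordinates}

\subsection{Topological Morse functions}
Let $f$ be a continuous function on a topological manifold. Following Morse (\cite{morse}), a point $a$ is \emph{regular} if $f-f(a)$ is a coordinate of some topological chart centered at $a$, and \emph{critical} otherwise. It is \emph{nondegenerate of index $j$} if $f-f(a)=|v|^2-|z|^2$ in some chart $(z,v)$ centered at $a$, with $z\in\R^j$. Such a point is critical and its index is well defined, since the homology of the pair $(\{f<f(a)\}\cup\{a\},\{f<f(a)\})$ is nonzero exactly in degree $j$, whereas it vanishes at a regular point. We say that $f$ is a \emph{topological Morse function} if every point is regular or nondegenerate.

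\subsection{A normal form}

\begin{lemma}\label{lem:morse}
Let $\Theta(x,y)$ be a smooth function near the origin of $\R^n\times\R^r$, with $n\geq1$ and $r\geq0$. Consider the function $t=\min_ix_i$ on the level set $M=\{\Theta=\Theta(0)\}$.
\begin{enumerate}
\item If $\partial_y\Theta(0)\neq0$, then the origin is regular.
\item If $\partial_y\Theta(0)=0$, if $\partial^2_y\Theta(0)$ is positive definite, and if $\partial_{x_i}\Theta(0)<0$ for all $i$, then the origin is nondegenerate of index $n-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\one=(1,\ldots,1)$, and let $\bar x$ be the orthogonal projection of $x$ on $\one^\perp\simeq\R^{n-1}$. The map $x\mapsto(t,\bar x)$ is a homeomorphism, with inverse
\begin{equation}\label{eq:ray}
x=t\one+\bigl(\bar x-(\min\nolimits_i\bar x_i)\one\bigr).
\end{equation}
In case (1), the $x_i$ and all but one of the $y_j$ are coordinates on $M$. Replacing $x$ by $(t,\bar x)$ makes $t$ a coordinate.

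In case (2), the Morse lemma with parameters (\cite[Lemma~C.6.1]{hormander}) provides smooth coordinates $(x,w)$, centered at the origin, in which
$$\Theta-\Theta(0)=|w|^2-g(x).$$
Here $g(0)=0$, and all the partial derivatives of $g$ are positive on a small cube centered at $0$, in which we work. In particular $g(t\one)=t\,c(t)$ with $c$ continuous and positive. We set
$$z=\sqrt{\frac{g(x)-g(t\one)}{c(t)}}\ \frac{\bar x}{|\bar x|},\qquad v=\frac{w}{\sqrt{c(t)}},$$
with $z=0$ when $\bar x=0$. By \eqref{eq:ray}, when $t$ and the direction of $\bar x$ are fixed, $x$ moves on a ray from $t\one$ whose direction has nonnegative entries, and $g$ is strictly increasing along this ray. So the continuous map $(x,w)\mapsto(t,z,v)$ is injective. By invariance of domain it is a chart of $\R^{n+r}$. In this chart
$$\Theta-\Theta(0)=c(t)\,\bigl(|v|^2-|z|^2-t\bigr).$$
Thus $(z,v)\in\R^{n-1}\times\R^r$ is a chart of $M$, in which $t=|v|^2-|z|^2$.
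\end{proof}

\part{Critical points}

\section{Critical points of $\sys_p$}

\subsection{Regular polygons}
We keep the metric $m$ and the triangulation $E\supset\Sys$.

\begin{proposition}\label{prop:regular}
All the diagonals are balanced if and only if all the pieces of $\Sys$ are regular polygons. In that case $\psi_{e^+}$ and $\psi_{e^-}$ are positive for every $e\in\Sys$.
\end{proposition}

\begin{proof}
Assume that the diagonals are balanced, and let $P$ be a piece of $\Sys$. It is made of faces glued along diagonals, according to a connected dual graph. Suppose that this graph contains a cycle, or a path joining two monogons, and let $e$ be a shortest diagonal on this cycle or path. One of the sides $e^\pm$ has $\psi\leq0$. By Lemma~\ref{lem:rho} it belongs to a triangle whose two other sides are strictly shorter. The cycle or path continues through one of them, which contradicts the choice of $e$. So the graph is a tree with at most one monogon, and $P$ is a polygon.

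Two faces adjacent along a balanced edge have the same ratio $\rho_F$, so this ratio is constant over $P$. All the sides of $P$ have length $L$, hence they have the same $|\psi_s|$. Now sum \eqref{eq:rule} over the angles of faces that make up the corner of $P$ between two consecutive sides $s,s'$. The terms coming from diagonals cancel, so the angle of $P$ is $\psi_s+\psi_{s'}$. This angle is positive and $|\psi_s|=|\psi_{s'}|$, therefore $\psi_s=\psi_{s'}>0$. This proves that $P$ is regular, as well as the last assertion.

Conversely, assume that $P$ is a regular polygon. Its corners are convex, so its universal cover is a convex subset of $\Hyp$. The preimage of $\partial_0P$ is a single broken line, closed or infinite, with equal sides and equal angles. This line is preserved by the reflections in the bisectors of its angles and of its sides, and any two of its vertices are exchanged by one of these reflections. Hence a segment joining two vertices makes the same angle with the inward angle bisectors at its two ends, and these bisectors point to the same side of it. For a side $s$ of a face $F\subset P$, let $\varphi_s$ be this angle, counted positively when the bisectors point to the side of $F$. The numbers $\varphi_s$ satisfy \eqref{eq:rule}, so $\varphi_s=\psi_s$. For a diagonal $e$ we have $\varphi_{e^+}=-\varphi_{e^-}$ by definition.
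\end{proof}

\subsection{Proof of the theorems}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take as variables $x_e=\ell_e-L$ for the $n$ systolic loops, and $y_e=u_e-u_e(m)$ for the $r$ diagonals. By Proposition~\ref{prop:chart}, near $[m]_p$ the function $\sys_p-L$ is the function $\min_e x_e$ on a level set of $\Theta$.

If some piece of $\Sys$ is not a regular polygon, then some diagonal is not balanced (Proposition~\ref{prop:regular}). So $\partial_y\Theta(0)\neq0$, and $[m]_p$ is regular by Lemma~\ref{lem:morse}(1).

If all the pieces are regular polygons, then Proposition~\ref{prop:regular} and Corollary~\ref{cor:theta} give the three hypotheses of Lemma~\ref{lem:morse}(2). So $[m]_p$ is a nondegenerate critical point of index $n-1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:extreme}]
A regular point is not a local maximum, and the form $|v|^2-|z|^2$ on $\R^{n-1}\times\R^r$ has a local maximum at the origin if and only if $r=0$. So at an extreme point $\Sys$ is a triangulation. Conversely, if $\Sys$ is a triangulation, then its faces are regular and we can take $E=\Sys$, so the point is extreme.

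If there are $T$ triangles, then $2n=3T+k$ and $\chi(S)=1-n+T$, whence $T=2-2\chi(S)-k$. By \eqref{eq:key}, the angle $2\psi$ of an equilateral triangle of side $L$ satisfies $2\cosh(L/2)\sin\psi=1$. Together with \eqref{eq:monogon}, this turns $\Theta=2\pi$ into the stated equation. Its left-hand side is strictly decreasing in $x$, so the root is unique.
\end{proof}

\subsection{The points of $\short(S,p)$}\label{sec:sing}
This set played no role in the proof. It is closed, because locally only finitely many loops can be systolic, and being smooth at $p$ is a closed condition. Its complement is dense, because on a fixed surface $p$ can be moved off the countably many closed geodesics.

Here is a check, independent of the above, that its points need not be critical. Let $S$ be closed and orientable, and let $p$ lie on a very short closed geodesic $\gamma$. By the collar lemma $\gamma$ is the only systolic loop, so this point belongs to $\short(S,p)$. Near it we use Fenchel--Nielsen coordinates that include the length $\ell$ of $\gamma$, together with the Fermi coordinates of $p$, one of which is the signed distance $h$ to $\gamma$. Then
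$$\sinh(\sys_p/2)=\sinh(\ell/2)\cosh h.$$
So $\sys_p$ is smooth with $\partial\sys_p/\partial\ell>0$, and the point is regular.

\section{Critical points of the systole of arcs}

The argument carries over to arcs. The segments of $B$ play the role of the corners, and their lengths play the role of the angles.

\begin{proof}[Proof of Theorem~\ref{thm:arcs}]
\emph{Coordinates.} The proof of Lemma~\ref{lem:disjoint}, with the lifts of the components of $B$ in place of the lifts of $p$, shows that the systolic arcs are simple and disjoint. (Two crossing lifts end on distinct boundary lines, since distinct perpendiculars to a line do not meet.) Complete them to a maximal topological system $E$ of arcs with ends on $B$. For every metric, the geodesic representatives orthogonal to $B$ cut $S$ into right-angled hexagons and right-angled holed bigons. These faces are determined by the lengths of the arcs, which are arbitrary. So $\teich(S,B)$ is a level set in $(\R_+^*)^E$ of the total length $\Theta$ of the segments of $B$, and $\sys_B$ is locally the minimum of the systolic coordinates.

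\emph{Derivatives.} Define $\psi_s$ by \eqref{eq:rule}, and set $\tau_s=\tanh\psi_s$ and $u_s=\log\sinh^2(\ell_s/2)$. The formulas for right-angled pentagons and hexagons (\cite[Theorems~2.3.4 and~2.4.1]{buser}) replace \eqref{eq:monogon} and \eqref{eq:key} by
$$\sinh\frac{\ell}{2}\,\sinh\psi=\cosh\frac b2,\qquad \sinh^2\frac{\ell_1}{2}=\frac{1-\tau_1^2}{(\tau_1+\tau_2)(\tau_1+\tau_3)}.$$
The second one gives $\coth^2(\ell_i/2)=(1+\tau_1\tau_2+\tau_2\tau_3+\tau_3\tau_1)\cosh^2\psi_i$. So Lemma~\ref{lem:rho} holds with $\rho_F=\tanh(\ell_s/2)\cosh\psi_s$. In a bigon we have $\dd u=-2\coth\psi\,\dd\psi$, and in a hexagon
\begin{align*}
\sum_i\tau_i\,\dd u_i&=-\sum_i\frac{2\tau_i^2\,\dd\tau_i}{1-\tau_i^2}-2\sum_i\dd\tau_i=-\dd\Theta_F,\\
-\sum_i\dd\tau_i\,\dd u_i&=\sum_{i<j}\frac{(\dd\tau_i+\dd\tau_j)^2}{\tau_i+\tau_j}+\sum_i\frac{2\tau_i\,(\dd\tau_i)^2}{1-\tau_i^2}.
\end{align*}
The last form is positive definite when the $\tau_i$ are positive, hence everywhere by the same connectedness argument. So Lemma~\ref{lem:convex} holds, and so does Corollary~\ref{cor:theta} with $\tanh$ in place of $\tan$.

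\emph{Critical points.} The first half of the proof of Proposition~\ref{prop:regular} uses only \eqref{eq:rule} and Lemma~\ref{lem:rho}, and now produces semi-regular polygons. In the second half, we take for $\varphi_s$ the signed distance from an end of $s$ to the midpoint of the boundary segment of $P$ that contains this end; the same reflections show that both ends give the same value. Lemma~\ref{lem:morse} then gives the first two sentences of the theorem.

\emph{Filling systems.} A semi-regular polygon with $q$ arcs of length $L$ has boundary segments of length $2\psi$, where $\sinh(L/2)\sinh\psi$ equals $\cos(\pi/q)$ if there is no hole (then $q\geq3$), and $\cosh(b/2q)$ if there is a hole of length $b$. Glue such polygons according to a given filling system. The resulting length of $B$ decreases strictly from $+\infty$ to $0$ as $L$ increases, so exactly one value of $L$ gives a point of $\teich(S,B)$.

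It remains to see that the systolic arcs of this point are the given ones. In each polygon draw the perpendicular from the midpoint of each arc to the center, or to the hole. These perpendiculars cut $S$ into collars of the components of $B$, so every essential arc meets one of them. Each half of a given arc is the common perpendicular between a boundary line and one of the lines just drawn. Thus, in each collar, a path from $B$ to these lines has length at least $L/2$, with equality only for the half-arcs. An essential arc therefore has length at least $L$, with equality exactly for the arcs of the system.
\end{proof}

\end{document}
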